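\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\corr}{\rightsquigarrow}

\title{On cycles over function fields of norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Norm varieties, Chow groups, multiplicative transfer, chain lemma.
{\em Mathematics Subject Classification:} 14C25}

\begin{document}

\begin{abstract}
Let $X$ be an $A$-trivial $p$-generic splitting variety of a modulo $p$ symbol of degree $n+1$ over a field $F$ of characteristic $0$. By a theorem of Karpenko and Merkurjev, $p$-local cycle classes of codimension $<(p^n-1)/(p-1)$ descend from $F(X)$ to $F$, and this bound is optimal. We give a short proof which needs only the existence of Rost motives and classical intersection theory. The Chow groups of Rost motives are not computed. Instead, a cycle is recovered from its multiplicative norm along a cyclic cover.
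\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, an integer $n\geq1$ and a field $F$ of characteristic $0$, and put
$$
d:=p^n-1,\qquad b:=d/(p-1).
$$
Let $s\in H^{n+1}(F,\mu_p^{\otimes n})$ be a symbol. A \emph{$p$-generic splitting variety} of $s$ is a smooth complete geometrically irreducible variety $X$ which acquires a closed point of degree prime to $p$ over exactly those extensions of $F$ that kill $s$. It is \emph{$A$-trivial} if $\deg:\CH_0(X_L)\to\Z_{(p)}$ is bijective for every extension $L/F$ with $X(L)\ne\emptyset$. Here Chow groups are localized at $p$.

The comparison of cycles over $F(X)$ with cycles over $F$ began with the work of A.~Vishik on quadrics \cite{Vi07,Vi10}. K.~Zainoulline \cite{Za} treated all primes, for classes taken over an algebraic closure and modulo $p$ and torsion. N.~Karpenko and A.~Merkurjev then obtained the following result \cite[Theorem 1.1]{KM}. We reprove it here, together with its refinement \cite[Theorem 4.3]{KM} (see Theorem \ref{main}).

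\begin{theorem}\label{intro}
Let $X$ be an $A$-trivial $p$-generic splitting variety of $s$. For every equidimensional $F$-variety $Y$, possibly singular, and every $i<b$, the map $\CH^i(Y)\to\CH^i(Y_{F(X)})$ is onto. If $s\ne0$, this fails for $i=b$ and a suitable $Y$.
\end{theorem}

The proof in \cite{KM} determines the Chow groups of the Rost motive of $s$ over all extensions of $F$. That computation takes place in the triangulated category of motives. It rests on the description, due to A.~Merkurjev and A.~Suslin \cite{MS}, of the motivic cohomology of the simplicial scheme of $X$ in terms of Milnor operations. The alternative argument of \cite[Appendix SC]{KM} uses Steenrod operations and gives descent only up to elements of exponent $p$. For $n=2$ there is a $K$-theoretic proof by R.~Fino \cite{Fi}.

From this machinery we keep one statement, also used in \cite{KM}: Rost motives exist (Theorem \ref{rost}). Everything else is proved below by the methods of \cite{Fu}.

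Here is the argument. Write $s=u\cup(a)$, and let $y$ be the class modulo $p$ of a subvariety of $Y_{F(X)}$ of codimension $i<b$. We take a cyclic cover $T\to S\setminus D$ of degree $p$, with $S$ smooth and projective, such that $s$ vanishes on $T$ and the shorter symbol $u$ vanishes on $D$. For reasons of dimension, the Rost projector shows that $[T]\times y$ is defined over $F$, and that so is every class on $(D\times Y)_{F(X)}$ (Section \ref{sec rost}). The norm of $[T]\times y$ is $\pm t^{(p-1)i}\times y$ plus terms with smaller support in $Y_{F(X)}$, where $t$ is the divisor class attached to the cover (Section \ref{sec norms}). The cover can be chosen with $t^d$ numerically nontrivial (Appendix \ref{sec chain}). Pushing forward to $Y$ then shows that $y$ is defined over $F$ (Section \ref{sec main}).

Several ingredients are borrowed. The use of $A$-triviality to insert a projector comes from \cite[\S2]{KM}. Lemma \ref{irrational} is a case of \cite[Corollary 3.11]{KM}, which goes back to M.~Rost \cite{Ro06}, and our proof condenses the one in \cite{KM}. The norm is the multiplicative transfer of W.~Fulton and R.~MacPherson \cite{FM}, and Lemma \ref{leading} is familiar from the construction of Steenrod operations \cite{Br}. Proposition \ref{descent} was suggested by Rost's degree formula \cite{Ro02} and by Vishik's symmetric operations in algebraic cobordism \cite{Vi16}, although it uses neither. The cover is built as in Rost's chain lemma \cite{HW}. What appears to be new is the descent through a cover branched only where $u$ vanishes, and the short proof that $t^d\ne0$.

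As in \cite[Theorem 1.1]{KM}, $A$-triviality is a hypothesis. That the standard norm varieties satisfy it is a separate result \cite[Theorem 1.2]{KM}, which we neither use nor reprove.

\medskip
Our conventions are as follows. Varieties are separated schemes of finite type over a field, and $\Ch$ denotes the Chow group modulo $p$. Given an extension $K/F$, a class on $Y_K$ is \emph{rational} if it comes from $Y$. Correspondences are composed as in \cite[\S62]{EKM}; only the middle variety has to be smooth and complete. A correspondence $W\corr X$, with $W$ integral and $X$ complete, has \emph{multiplicity $1$} if it has dimension $\dim W$ and pushes forward to $[W]$.

Outside Section \ref{sec main} we assume that $\mu_p\subset F$ and $s\neq0$. We identify $\mu_p$ with $\Z/p\Z$ and write
$$
s=u\cup(a),\qquad u=(a_1)\cup\dots\cup(a_n),\qquad a,a_1,\dots,a_n\in F^\times.
$$

\section{Rost motives}\label{sec rost}

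The following theorem is due to M.~Rost and V.~Voevodsky. The variety is constructed in \cite[Theorems 0.1 and 1.21]{SJ} and the projector in \cite[\S\S5--6]{Vo}.

\begin{theorem}\label{rost}
The symbol $s$ has a $p$-generic splitting variety $X'$ of dimension $d$, with a projector $\rho\in\Ch^d(X'\times X')$, such that over any extension of $F$ killing $s$ the motive $(X',\rho)$ is isomorphic to the sum of the Tate motives $\F_p(kb)$, $0\leq k\leq p-1$.
\end{theorem}

In this section $X$ is a $p$-generic splitting variety of $s$ which is $A$-trivial modulo $p$, that is, with $\Ch_0$ and $\F_p$ in the definition. Let $K:=F(X)$ and let $\xi\in X(K)$ be the generic point. As $s_K=0$, we have
$$
\rho_K=\sum_{k=0}^{p-1}h_k\times l_k,\qquad h_k\in\Ch^{kb}(X'_K),\quad l_k\in\Ch_{kb}(X'_K),
$$
with $\deg(h_kl_k)=1$. We may take $h_0=[X']$, so that $\deg l_0=1$.

\begin{lemma}\label{expansion}
Let $Y$ be an equidimensional $F$-variety and $y\in\Ch^i(Y_K)$. There are classes $y_k\in\Ch^{i-kb}(Y_K)$, with $y_0=y$, such that:
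\begin{enumerate}
\item the class $\sum_{k=0}^{p-1}h_k\times y_k$ is rational;
\item for every integral $F$-variety $W$ with $s_{F(W)}=0$, the class $[W]\times y+\sum_{k=1}^{p-1}w_k\times y_k$ is rational for some $w_k\in\Ch^{kb}(W_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $y$ to $\alpha\in\Ch^i(X\times Y)$, so that $(\alpha_K)_*[\xi]=y$. Since $s$ vanishes over $F(X')$ and over $F(W)$, there are correspondences $g:X'\corr X$ and $f:W\corr X'$ of multiplicity $1$. Put $y_k:=((\alpha\circ g)_K)_*(l_k)$. The $0$-cycle class $(g_K)_*(l_0)$ has degree $1$, so it equals $[\xi]$ by $A$-triviality. Hence $y_0=y$. The class in (1) is $(\alpha\circ g\circ\rho)_K$. Composing it with $f_K$ gives the class in (2), with $w_k=f_K^*(h_k)$.
\end{proof}

The sum in (2) disappears if $W$ has small dimension or $y$ has small codimension. This gives the two corollaries below.

\begin{corollary}\label{boundary}
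If $u$ vanishes over every residue field of an $F$-variety $Z$, then all elements of $\Ch(Z_K)$ are rational.
\end{corollary}

\begin{proof}
Let $V$ be a $p$-generic splitting variety of $u$ of dimension $p^{n-1}-1$, given by Theorem \ref{rost}. For $n=1$ take $V=\Spec F(a_1^{1/p})$. Then $s_{F(V)}=0$ and $\dim V<b$. By Lemma \ref{expansion}(2), the class $[V]\times y$ is rational for every $y$, whatever its codimension.

By the localization sequence and noetherian induction, we may assume $Z$ integral and replace it by any nonempty open subset. As $u_{F(Z)}=0$, we may thus assume that there are an integral variety $Y$, a finite flat morphism $Y\to Z$ of degree prime to $p$, and a morphism $Y\to V$. Its graph $Y\to V\times Y$ is a regular embedding, because $V$ is smooth. The pull-back of $[V]\times y$ along the graph is $y$. So all classes on $Y_K$ are rational. Pulling back to $Y_K$ and pushing forward gives the same for $Z_K$.
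\end{proof}

The next lemma is needed only in codimension $b$.

\begin{lemma}\label{irrational}
We have $\deg(\eta_K\, l_1)=0$ for all $\eta\in\Ch^b(X')$. In particular, $h_1$ is not rational.
\end{lemma}

\begin{proof}
Apply Lemma \ref{expansion}(1) to $Y=X'$ and $y=l_1$, and multiply by $[X']\times\eta_K$. We get a rational correspondence $\sum h_k\times z_k$ with $z_k=\eta_Ky_k\in\Ch_{kb}(X'_K)$. Put $\lambda_k:=\deg(h_kz_k)$. Then $\lambda_0=\deg(\eta_K\,l_1)$, and $\lambda_{p-1}=0$ because $y_{p-1}$ has negative codimension.

Take the $(p-1)$st power of this correspondence under composition and pull it back to the diagonal. The result is a rational $0$-cycle class of degree $\sum\lambda_k^{p-1}$, which is the number of nonzero $\lambda_k$. This number is less than $p$. It is also divisible by $p$, since $s\ne0$. Hence all $\lambda_k$ vanish.
\end{proof}

\begin{corollary}\label{cover}
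Let $Y$ be integral and $y\in\Ch^i(Y_K)$. Assume that $i<b$, or that $i=b$ and $s_{F(Y)}\ne0$. Then $[W]\times y$ is rational for every integral $W$ with $s_{F(W)}=0$.
\end{corollary}

\begin{proof}
We show that $y_k=0$ for $k\geq1$ in Lemma \ref{expansion}. The codimension of $y_k$ is negative unless $i=b$ and $k=1$. In that case $y_1=m[Y_K]$ with $m\in\F_p$. Put $L:=F(Y)$. Restricting the class in Lemma \ref{expansion}(1) to the generic point of $Y$, we see that $m(h_1)_{L(X)}$ comes from $\Ch^b(X'_L)$. Lemma \ref{irrational}, applied over $L$, gives $m=0$.
\end{proof}

\section{Norms of cycles}\label{sec norms}

Let the group $G:=\mu_p$, with generator $\sigma$, act freely on a smooth equidimensional quasi-projective variety $M$. Let it act on $M\times M^p$ by
$$
\sigma(m;m_1,\dots,m_p)=(\sigma m;m_2,\dots,m_p,m_1).
$$
This action is free, so the quotient $Q$ is smooth. The equivariant map $m\mapsto(m;m,\sigma m,\dots,\sigma^{p-1}m)$ induces a closed embedding $\delta:M/G\to Q$.

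For a cycle $x$ of codimension $i$ on $M$ with coefficients in $\F_p$, the cycle $[M]\times x^{\times p}$ is $G$-invariant. It is therefore the pull-back of a unique cycle $\tilde x$ on $Q$. The \emph{norm} of $x$ is
$$
N(x):=\delta^*[\tilde x]\in\Ch^{pi}(M/G).
$$
The map $N$ is not additive. It commutes with extension of the base field and with restriction to $G$-stable open subsets.

\begin{lemma}
The norm $N(x)$ depends only on the class of $x$ in $\Ch^i(M)$.
\end{lemma}

\begin{proof}
If $x$ and $x'$ have the same class, then $x-x'=w(0)-w(\infty)$ for a cycle $w$ on $M\times\mathbb P^1$ whose components are flat over $\mathbb P^1$ \cite[\S1.6]{Fu}. Adding a constant family, we arrange that $w(0)=x$ and $w(\infty)=x'$. Form the $p$th fiber power of $w$ over $\mathbb P^1$, extending the fiber product of components multilinearly, and multiply it by $[M]$. This $G$-invariant cycle on $M\times M^p\times\mathbb P^1$ descends to a cycle on $Q\times\mathbb P^1$ with fibers $\tilde x$ and $\tilde x'$.
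\end{proof}

A \emph{form} on a variety $S$ is a pair $(J,\gamma)$, where $J$ is a line bundle and $\gamma$ is a section of $J^{\otimes p}$. Fix a form on a smooth projective irreducible $F$-variety $S$. Let $D\subset S$ be the zero locus of $\gamma$, let $B:=S\setminus D$, and let $T\to B$ be the $G$-torsor of $p$th roots of $\gamma$ in $J$. Put $t:=c_1(J)\in\Ch^1(S)$.

Let $Y$ be a smooth irreducible quasi-projective variety. We take $M=T\times Y$, so that $M/G=B\times Y$.

\begin{lemma}\label{leading}
If $Z\subset Y$ is a smooth closed subvariety of codimension $i$ with trivial normal bundle, then $N([T\times Z])=(-1)^i\,t^{(p-1)i}\times[Z]$ on $B\times Y$.
\end{lemma}

\begin{proof}
For $x=[T\times Z]$, the cycle $\tilde x$ is the smooth subvariety $Q':=(M\times(T\times Z)^p)/G$ of $Q$, and $\delta^{-1}(Q')=B\times Z$ as schemes. The normal bundle of $Q'$, restricted to $B\times Z$, is associated with the torsor $T$ and $i$ copies of the regular representation of $G$. So it is $(\cO\oplus J\oplus\dots\oplus J^{\otimes(p-1)})^{\oplus i}$. The normal bundle of $B\times Z$ in $B\times Y$ is trivial of rank $i$. Hence the excess bundle has top Chern class $((p-1)!\,t^{p-1})^i$. The excess intersection formula \cite[\S6.3]{Fu} and the congruence $(p-1)!\equiv-1$ finish the proof.
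\end{proof}

\begin{proposition}\label{descent}
Let $K/F$ be a field extension and $Z\subset Y_K$ an integral closed subvariety of codimension $i$. Assume that:
\begin{enumerate}
\item the class $[T]\times[Z]\in\Ch^i((T\times Y)_K)$ is rational;
\item all elements of $\Ch((D\times Y)_K)$ are rational;
\item $\deg(t^{(p-1)i}\,\theta)=1$ for some $\theta\in\Ch_{(p-1)i}(S)$.
\end{enumerate}
Then $[Z]\in\Ch^i(Y_K)$ is rational.
\end{proposition}

\begin{proof}
Choose $x\in\Ch^i(T\times Y)$ with $x_K=[T]\times[Z]$, and extend $N(x)$ to a class $\nu\in\Ch^{pi}(S\times Y)$. Choose a closed subset $Z'\subsetneq Z$ outside which $Z$ is smooth with trivial normal bundle. Lemma \ref{leading}, applied over $K$ to $Y_K\setminus Z'$, and the localization sequence give
$$
\nu_K=(-1)^i\,t^{(p-1)i}\times[Z]+\nu'+\nu'',
$$
where $\nu'$ comes from $S_K\times Z'$ and $\nu''$ comes from $(D\times Y)_K$. By (2), $\nu_K-\nu''$ is rational. View it as a correspondence $S_K\corr Y_K$ and apply it to $\theta_K$. We obtain the rational class $(-1)^i[Z]+\nu'_*(\theta_K)$. Its last term has dimension $\dim Z$ and is supported on $Z'$, so it is zero.
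\end{proof}

\section{Generic splitting varieties}\label{sec main}

In this section $F$ is any field of characteristic $0$ and $s$ is any symbol in $H^{n+1}(F,\mu_p^{\otimes n})$. Both $\CH$ and $A$-triviality refer to a coefficient ring $\Lambda$, which is $\Z_{(p)}$ or $\F_p$.

\begin{theorem}\label{main}
Let $X$ be an $A$-trivial $p$-generic splitting variety of $s$, and let $Y$ be an equidimensional $F$-variety. The map
$$
\CH^i(Y)\to\CH^i(Y_{F(X)})
$$
is onto for $i<b$. It is onto for $i=b$ as well if $s_{F(\zeta)}\ne0$ for all generic points $\zeta$ of $Y$. If $s\ne0$, there is a smooth complete $Y$ for which it is not onto for $i=b$.
\end{theorem}

\begin{proof}
Put $K:=F(X)$ and let $\xi\in X(K)$ be the generic point. We begin with three reductions.

Any $y\in\CH^i(Y_K)$ equals $(\alpha_K)_*[\xi]$ for some $\alpha\in\CH^i(X\times Y)$. If $z\in X$ is a closed point of degree $m$, then $[z]_K=m[\xi]$, so $my=(\alpha_*[z])_K$. Thus $m$ kills the cokernel of our map. This settles the case $s=0$, where $m$ can be taken prime to $p$. It also shows that the cokernel vanishes if it vanishes modulo $p$. So we assume that $s\ne0$ and $\Lambda=\F_p$.

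The Galois extension $F':=F(\mu_p)$ has degree prime to $p$, so the hypotheses persist over $F'$. By transfer, surjectivity over $F'$ implies surjectivity over $F$. A counterexample $Y$ over $F'$ is also one over $F$, because $Y\times_FK=Y\times_{F'}F'(X)$. So we assume that $\mu_p\subset F$. The last assertion now follows from Lemma \ref{irrational}, with $Y=X'$.

We prove the other two by induction on $i$. Passing to irreducible components, we assume $Y$ integral. Let $U\subset Y$ be a smooth affine dense open subset. A class of codimension $i$ vanishing on $U_K$ is a sum of classes of codimension $<i$ on the varieties $C_K$, where $C$ runs over the components of $Y\setminus U$. It is rational by induction. As $\Ch(Y)\to\Ch(U)$ is onto, we may replace $Y$ by $U$.

Now let $Z\subset Y_K$ be an integral closed subvariety of codimension $i$. Take $S$ and $(J,\gamma)$ from Proposition \ref{chain}, with $D$ and $T$ as in Section \ref{sec norms}. We check the conditions of Proposition \ref{descent}. Since $\gamma$ becomes a $p$th power on $T$, Proposition \ref{chain}(1) shows that $s$ vanishes at every point of $T$. So (1) holds by Corollary \ref{cover}, applied to the components of $T$. The same statement shows that $u$ vanishes at every point of $D$, hence of $D\times Y$. So (2) holds by Corollary \ref{boundary}. Finally, $(p-1)i\leq d$, so (3) holds by Proposition \ref{chain}(2). Therefore $[Z]$ is rational.
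\end{proof}

\appendix
\renewcommand{\thesection}{CL}

\section{A chain lemma}\label{sec chain}

At a point $z$ where $\gamma(z)\ne0$, a form $(J,\gamma)$ defines a class $(\gamma(z))\in H^1(F(z),\mu_p)$. Forms can be pulled back and multiplied. We call a point $z$ of an $F$-variety \emph{nonsplit} if $u_{F(z)}\ne0$. The following is a variant of Rost's chain lemma \cite[Theorem 0.1]{HW}.

\begin{proposition}\label{chain}
There are a smooth projective irreducible $F$-variety $S$ and a form $(J,\gamma)$ on $S$ such that:
\begin{enumerate}
\item at every nonsplit $z\in S$ we have $\gamma(z)\ne0$ and $s_{F(z)}=u_{F(z)}\cup(\gamma(z))$;
\item for $0\leq e\leq d$ there is $\theta\in\Ch_e(S)$ with $\deg(c_1(J)^e\,\theta)=1$.
\end{enumerate}
\end{proposition}

We use Rost's $\mathbb P^1$-bundles \cite[\S\S1--2]{HW}. Since the dimension of $S$ does not matter to us, we can consider all towers of such bundles at once and avoid computing in any particular one. This leads to the operators
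$$
\partial_{jk}f:=\big(f|_{x_k\mapsto x_k+x_j}-f\big)/x_j\qquad(j\ne k)
$$
on $\F_p[x_1,\dots,x_n]$, which are the Demazure operators of transvections (cf.\ \cite{De,Ka}). Call an ideal \emph{stable} if it is preserved by $\GL_n(\F_p)$ and by all $\partial_{jk}$.

\begin{lemma}\label{stable}
A stable ideal $I\subset(x_1,\dots,x_n)$ does not contain $x_1^{p^n-p}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial. For $n\geq2$, let $\bar I\subset\F_p[x_1,\dots,x_{n-1}]$ be the image of $I$ under $x_n\mapsto0$. It is stable. It is also closed under partial derivatives, because $\partial_{nk}$ reduces to $\partial/\partial x_k$ modulo $x_n$.

It follows that the ideal $\{f:f^p\in\bar I\}$ is stable. Indeed, if $f^p\in\bar I$, then $\bar I$ contains $\partial_{jk}(f^p)=x_j^{p-1}(\partial_{jk}f)^p$, and differentiating $p-1$ times in $x_j$ gives $(\partial_{jk}f)^p\in\bar I$. By induction,
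\begin{equation}\label{not in}
x_1^{p^n-p^2}\notin\bar I.
\end{equation}

For $f\in I$ and $v=(\lambda,\mu)\in\F_p^2$, put $f_v:=f(\lambda x_1,x_2,\dots,x_{n-1},\mu x_1)$. We claim that
\begin{equation}\label{difference}
(f_v-f_{v'})/x_1\in\bar I\qquad\text{for all nonzero }v,v'.
\end{equation}
For $v=(1,1)$ and $v'=(1,0)$, this element is the image of $\partial_{1n}f$. The action of $\GL_2(\F_p)$ on $x_1,x_n$ gives the claim for all linearly independent pairs. Two proportional vectors are compared through a third one.

Suppose that $x_1^{p^n-p}\in I$, and let $m$ be minimal with $x_1^m\in\bar I$. Then $m>0$. Applying \eqref{difference} to $x_1^{p^n-p}$ with $v=(1,0)$ and $v'=(0,1)$, we get $m<p^n-p$. Differentiation gives $mx_1^{m-1}\in\bar I$, so $p$ divides $m$. Applying \eqref{difference} to a lift of $x_1^m$ with $v=(\lambda,0)$ and $v'=(1,0)$ gives $(\lambda^m-1)x_1^{m-1}\in\bar I$ for all $\lambda\in\F_p^\times$, so $p-1$ divides $m$. Thus $m$ and $p^n-p$ are both multiples of $p(p-1)$, and
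$$
m\leq p^n-p-p(p-1)=p^n-p^2.
$$
This contradicts \eqref{not in}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
A \emph{presentation} is an iterated projective bundle $P$ over $\Spec F$ with forms $(J_1,\gamma_1),\dots,(J_n,\gamma_n)$ such that, at every nonsplit $z\in P$, all $\gamma_j(z)$ are nonzero and $(\gamma_1(z))\cup\dots\cup(\gamma_n(z))$ is a nonzero multiple of $u_{F(z)}$. Write $t_j:=c_1(J_j)\in\Ch^1(P)$. Let $I$ be the ideal of all $f\in\F_p[x_1,\dots,x_n]$ such that $f(t_1,\dots,t_n)=0$ for every presentation. The presentation $P=\Spec F$, $\gamma_j=a_j$ shows that $I\subset(x_1,\dots,x_n)$. We check that $I$ is stable.

Given a presentation, let $P'\to P$ be the bundle of lines in $\cO\oplus J_1^{-1}$. Its coordinates $r$ and $r'$ are sections of $\cO(1)$ and $\cO(1)\otimes J_1^{-1}$ without common zeros. So $\tau:=c_1(\cO(1))$ satisfies $\tau^2=t_1\tau$. Consider the form $(\cO(1),\varphi)$ with
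$$
\varphi:=r^p-\gamma_1r'^{\,p}.
$$
At a nonsplit $z\in P'$, the value $\gamma_1(z)$ is not a $p$th power, and $\varphi(z)$ is the norm of a nonzero element of the field $F(z)(\gamma_1(z)^{1/p})$. Hence
\begin{equation}\label{steinberg}
\varphi(z)\ne0\quad\text{and}\quad(\gamma_1(z))\cup(\varphi(z))=0.
\end{equation}
If $n\geq2$, replacing $\gamma_2$ by $\gamma_2\varphi$ therefore gives a presentation on $P'$. For $f\in I$ we obtain
$$
0=f(t_1,t_2+\tau,t_3,\dots,t_n)=f(t_1,\dots,t_n)+\tau\cdot(\partial_{12}f)(t_1,\dots,t_n).
$$
As $1,\tau$ is a basis of $\Ch(P')$ over $\Ch(P)$, this shows that $\partial_{12}f\in I$.

We may also permute the forms of a presentation, or raise one of them to a positive power prime to $p$. So $I$ is preserved by permutations and rescalings of the variables. It is then preserved by all $\partial_{jk}$, and by the transvections $f\mapsto f+x_j\partial_{jk}f$. Thus $I$ is stable. By Lemma \ref{stable}, there is a presentation with $t_1^{p^n-p}\ne0$.

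For this presentation, let $S$ be the fiber product over $P$ of $p-1$ copies of $P'$. Let $\varphi_j$ and $\tau_j$ be the pull-backs of $\varphi$ and $\tau$ from the $j$th copy. Define $(J,\gamma)$ as the product form
$$
\gamma:=a\,\varphi_1\cdots\varphi_{p-1},\qquad\text{with}\qquad t:=c_1(J)=\tau_1+\dots+\tau_{p-1}.
$$
Assertion (1) follows from \eqref{steinberg}. From $\tau_j^p=t_1^{p-1}\tau_j$ we get $t^p=t_1^{p-1}t$, and so $t^d=t_1^{p^n-p}\,t^{p-1}$. The push-forward of this class to $P$ is $(p-1)!\,t_1^{p^n-p}\ne0$. Hence $t^e\ne0$ for $0\leq e\leq d$. By the projective bundle theorem the intersection pairing on $\Ch(S)$ is perfect, and (2) follows.
\end{proof}

\end{document}
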